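\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\title{When does a topos determine its tripos?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper is about triposes and realizability toposes. The known
characterizations of toposes built from triposes generally take the constant
objects functor as additional data. We ask whether the topos already determines
this functor, and show that the general answer is independent of ZFC.

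\subsection{Context}

A tripos $\mathcal P$ on $\Set$ gives rise to a topos $\Set[\mathcal P]$ and a
constant objects functor $\Delta:\Set\to\Set[\mathcal P]$ \cite{HJP}. Together
they determine $\mathcal P$, and Pitts \cite{Pitts} characterized the pairs that
occur. The main result of Frey's thesis \cite[Theorem 4.11.5, Corollary
4.11.7]{Frey} singles out the pairs that come from relative realizability. Frey
eliminates $\Delta$ from the statement in the non-relative case, where it is
right adjoint to the global sections functor. For triposes in general he keeps
it as part of the data \cite[Section 1.2]{Frey}.

\subsection{Motivation}

Whether $\Delta$ is really needed comes down to two questions.
\begin{enumerate}
\item[(Q1)] Are any two constant objects functors into the same topos isomorphic?
\item[(Q2)] Are triposes with equivalent toposes equivalent?
\end{enumerate}
A positive answer to (Q1) turns a characterization of pairs into one of bare
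toposes, and gives a positive answer to (Q2). Frey and Streicher \cite{FS} leave
(Q2) open, and trace its special case for localic toposes back to
\cite[p.~228]{HJP}.

Our approach is to view a generic predicate as a way of colouring arbitrarily
large sets with a bounded number of colours, and to apply the pigeonhole
principle. This shows that a topos remembers the universe of sets `in the
large'. What remains is the set-theoretic question of whether small sets can be
recovered from large ones.

\subsection{Overview}

Call a tripos \emph{open} if $\Delta$ preserves implication of subobjects.
Localic triposes and relative realizability triposes are open. The two axioms
used below are recalled in Section~\ref{sec:conv}. The results are as follows.
\begin{itemize}
\item Both questions have a positive answer for cocomplete toposes and for
relative realizability toposes (Section~\ref{sec:cof}). This settles the localic
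case, and shows that Frey's conditions depend only on the topos.
\item Any two constant objects functors into the same topos agree on finite sets
and on cardinal arithmetic above a threshold. Under the Continuum Coding Axiom
they are isomorphic, with no restriction on the triposes
(Section~\ref{sec:card}).
\item If the Ground Axiom fails, there are inequivalent open triposes with the
same well-pointed topos (Section~\ref{sec:counter}).
\item For open triposes, a positive answer to either question is
\emph{equivalent} to the Ground Axiom (Section~\ref{sec:open}).
\end{itemize}
In particular (Q1) and (Q2) are independent of ZFC (Theorem~\ref{thm:main}). We
do not determine whether the Ground Axiom suffices for triposes that are not
open. The appendix contains a set-theoretic lemma and a comment on this point.

\subsection{Related work}

Frey's characterizations are developed further in \cite{Frey19} for
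realizability toposes and in \cite{Frey24} for relative realizability triposes.
Frey and Streicher \cite{FS} answer (Q2) negatively for a weaker notion of
tripos that has no generic predicate, using the functors $I\mapsto I^n$.

The closest work in set theory concerns two elementary embeddings of the
universe into the same inner model. Woodin and Goldberg proved that they agree
on the ordinals, and Goldberg proved that they coincide under the Ground Axiom
and large cardinal hypotheses \cite{Goldberg}. Woodin's counterexample, also in
\cite{Goldberg}, lifts one embedding along two different generic filters.
Section~\ref{sec:counter} uses the same idea for Boolean ultrapowers, where no
large cardinals are needed. Lemma~\ref{lem:wf} is a version for arbitrary
triposes of a theorem of Krivine \cite[Theorem 4.9]{Kr2}. The strategy of the
appendix is that of Usuba \cite{Usuba}, and it includes the uniqueness argument
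of Hamkins and Laver, as presented in \cite{Reitz}.

\subsection{Conventions}\label{sec:conv}

We work in G\"odel--Bernays class theory with choice for sets, which is
conservative over ZFC. In contrast to \cite{Frey}, choice is used freely.
Toposes are elementary. Triposes are over $\Set$ and have a generic predicate.

An inner model $W$ of ZFC is a \emph{ground} if $V=W[g]$ for a $W$-generic filter
$g$ on a poset in $W$. The \emph{Ground Axiom} (GA) says that $V$ is the only
ground. It fails after adding a Cohen real. The \emph{Continuum Coding Axiom}
(CCA) says that for every ordinal $\rho$ and every $a\subseteq\rho$ there is an
ordinal $\delta$ such that
\[
\zeta\in a\iff 2^{\aleph_{\delta+\zeta+1}}=\aleph_{\delta+\zeta+2}
\qquad\text{for all }\zeta<\rho .
\]
Reitz \cite{Reitz} shows that CCA implies GA, and that every model of ZFC has a
class forcing extension satisfying CCA.

\section{Constant objects functors}\label{sec:cof}

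\begin{definition}
A \emph{constant objects functor} is a finite limit preserving functor
$F:\Set\to\E$ into a topos such that
\begin{enumerate}
\item every object of $\E$ is a subquotient of some $FI$, and
\item there are a set $\Sigma$ and a subobject $T\subseteq F\Sigma$ such that
every subobject of every $FI$ is $(Fp)^*T$ for some $p:I\to\Sigma$. We say that
$p$ \emph{classifies} the subobject.
\end{enumerate}
\end{definition}

Up to equivalence these are exactly the functors $\Set\to\Set[\mathcal P]$, with
$\mathcal P\simeq F^*\mathrm{sub}(\E)$; see \cite{Pitts} and \cite[Section
2]{FS}. The triposes of $F$ and $G$ are equivalent iff $\Phi F\cong G$ for an
equivalence $\Phi$ of toposes.

Since surjections split, $F$ is regular. Also $F\emptyset=0$. Indeed,
$(1+1)\times F\emptyset$ is a subquotient of some $FI\times F\emptyset\cong
F\emptyset$, hence subterminal. Each $i\in I$ gives a global element of $FI$,
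which we call a \emph{standard point} and again denote by $i$.

From now on $F$ and $G$ are constant objects functors into the same topos $\E$.
We write $(\Sigma,T)$ for the generic predicate of whichever functor is under
discussion. We fix an infinite cardinal $\kappa$ and assume
$\Sigma\subseteq\kappa$ for both.

\begin{lemma}\label{lem:points}\leavevmode
\begin{enumerate}
\item If $U\subseteq FI$ contains the standard points, then $I$ is a union of at
most $\kappa$ sets $H$ with $FH\subseteq U$.
\item A subfunctor $U\subseteq F$ with $U1=1$ is equal to $F$.
\item For every $I$ there is a morphism $FI\to GI$ fixing the standard points.
\item If $\lambda$ is a cardinal with $\cf\lambda>\kappa$, there is a
monomorphism $F\lambda\to G\lambda$.
\item Every natural transformation $G\to F$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} Let $p$ classify $U$, and let $H=p^{-1}(\sigma)$ be a nonempty
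fibre. The point $\sigma$ lies in $T$, since $U$ contains a point of $H$. On $FH$
the map $Fp$ is constant with value $\sigma$, so $FH\subseteq U$.

\emph{Ad (ii).} Let $J\neq\emptyset$, and let $I$ have regular cardinality
greater than $\kappa+|J|$. By naturality $UI$ contains the standard points. By
(i), $FH\subseteq UI$ for some $H\subseteq I$ with $|H|=|I|$. Choose $r:I\to J$
with $r[H]=J$. Then $Fr$ maps $FH$ onto $FJ$, and it maps $UI$ into $UJ$.

\emph{Ad (iii).} Let $I\ne\emptyset$, and let $L$ have regular cardinality
greater than $\kappa+|I|$. Being a subquotient of some $FJ$, the object $GL$
embeds into the power object $P(FJ)$. Each standard point $l$ of $GL$ thus names
a subobject of $FJ$, classified by some $p(l,-):J\to\Sigma$. The subobject of
$FL\times FJ$ classified by $p$ corresponds to a map $h:FL\to P(FJ)$ with
$h(l)=l$ for $l\in L$. By (i), $h$ maps $FH$ into $GL$ for some $H\subseteq L$
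with $|H|=|L|$. Choose $s:I\to H$ and $r:L\to I$ with $rs=\mathrm{id}$, and take
$Gr\circ h\circ Fs$.

\emph{Ad (iv).} Let $a:F\lambda\to G\lambda$ and $b:G\lambda\to F\lambda$ fix the
standard points. By (i), the equalizer of $ba$ and the identity contains $FH$ for
some $H$ of cardinality $\lambda$. So $a$ is monic on $FH\cong F\lambda$.

\emph{Ad (v).} Let $\eta:G\to F$ be natural. It is epic by (ii), applied to its
image. For regular $\lambda>\kappa$, the map $\eta_\lambda$ fixes the standard
points. By the proof of (iv) it is monic on some $GH$ with $|H|=\lambda$. By
naturality, $\eta_I$ is monic whenever $|I|\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $a\dashv i$ be a subtopos of $\E$. Then $aF$ is a constant objects functor.
If all $FI$ are separated for this subtopos and $aF\cong aG$, then $F\cong G$.
\end{lemma}
\begin{proof}
The functor $a$ preserves finite limits and epimorphisms, and every subobject of
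$aFI$ is the sheafification of a subobject of $FI$. This gives the first claim.
For the second, $F$ is a subfunctor of $iaF$. Its preimage under $G\to iaG\cong
iaF$ is all of $G$ by Lemma~\ref{lem:points}(ii). So there is a natural
transformation $G\to F$, and Lemma~\ref{lem:points}(v) applies.
\end{proof}

\begin{theorem}\label{thm:cocomplete}\leavevmode
\begin{enumerate}
\item If $\E$ is cocomplete, then $FI\cong\coprod_I1$ naturally in $I$. Hence
$\E$ is localic, and the tripos of $F$ is the canonical tripos of its locale.
\item If $\E$ has a cocomplete subtopos for which all $FI$ are separated, then
$F\cong G$.
\end{enumerate}
\end{theorem}
\begin{proof}
The standard points define a natural map $\coprod_I1\to FI$. It is monic because
distinct standard points are disjoint, and epic by Lemma~\ref{lem:points}(ii).
This proves (i), and (ii) follows by Lemma~\ref{lem:sub}.
\end{proof}

Frey \cite[Corollary 4.11.7]{Frey} proves that a regular functor $\Delta$ from
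$\Set$ to a topos is the constant objects functor of a relative realizability
topos iff the following holds in the fibration obtained by gluing along $\Delta$.
\begin{enumerate}
\item[(R)] There is an indecomposable projective monomorphism
$D\rightarrowtail\Delta A$ with $D$ discrete, whose reindexings are closed under
finite meets, and such that every object is a quotient of an internal sum of such
a reindexing.
\end{enumerate}

\begin{corollary}
A topos $\E$ is a relative realizability topos iff its $\neg\neg$-sheaves are
equivalent to $\Set$ and the resulting embedding $\Set\to\E$ satisfies
\textup{(R)}. In that case the embedding is the only constant objects functor
into $\E$. In particular, a tripos is a relative realizability tripos as soon as
its topos is a relative realizability topos.
\end{corollary}
\begin{proof}
In a relative realizability topos, $\Delta$ is the inclusion of the
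$\neg\neg$-sheaves \cite[Section 3.4.3]{Frey}. The first claim is immediate from
this and Frey's theorem. The others follow from
Theorem~\ref{thm:cocomplete}(ii).
\end{proof}

\section{Comparing cardinals}\label{sec:card}

Put $\nu=2^\kappa$. Let $K$ be the class of cardinals of cofinality greater than
$\nu$, and let $K_\lambda=\{x\in K\mid x\le\lambda\}$. Fix $\lambda\in K$ with
$\lambda>\nu^+$, and a $\beth$-fixed point $\theta>\lambda$.

\subsection{Internal sets}

In this subsection we reason in the intuitionistic internal logic of $\E$. An
\emph{$F$-set} is an element of $FV_\theta$. Applying $F$ to a relation or
operation on $V_\theta$ gives one on $F$-sets, for which we keep the same
notation. Thus `$|a|\in K$', `$\cf x>y$' and `$f$ is a function from $a$ to $b$'
are \emph{atomic} formulas.

Since $F$ is regular, every implication between regular formulas that is true in
$V_\theta$ is true for $F$-sets. We call this \emph{transfer}. Typically we know
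that a witness with some property exists in $\Set$. We transfer its existence,
treating the property as atomic, and then transfer regular consequences of the
property.

The \emph{extension} of an $F$-set $a$ is $[a]=\{x\mid x\in a\}$. For standard $I$
we have $[I]=FI$. By transfer, $[a\times b]\cong[a]\times[b]$, and $F$-functions,
$F$-injections and $F$-bijections induce maps of the same kind between
extensions. In particular $[a]\cong[\,|a|\,]$. Moreover:
\begin{equation}\label{eq:gen}
\text{every subset of $[a]$ is $\{x\mid T(p(x))\}$ for some $F$-function
$p:a\to\Sigma$.}
\end{equation}
Indeed, $P(FV_\theta)$ is a subquotient of some $FJ$. So every subset of
$FV_\theta$ is a fibre of one fixed subobject of $FJ\times FV_\theta$, classified
by some $q:J\times V_\theta\to\Sigma$. Now apply $F$ to $(j,a)\mapsto
q(j,-)|_a$.

\begin{definition}
Write $X\preceq Y$ if there is a total injective relation from $X$ to $Y$, that
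is, if $X$ is a subquotient of $Y$. Write $X\approx Y$ if $X\preceq Y\preceq X$.
Call $X$ \emph{$Y$-indecomposable} if for every total relation $R$ from $X$ to
$Y$ there is $y\in Y$ with $X\preceq\{x\mid R(x,y)\}$.
\end{definition}

The relation $\preceq$ is transitive, and $X\preceq Y$ implies $PX\preceq PY$ by
taking direct images. Suppose that $X$ is inhabited and $Y$-indecomposable, that
$X'\approx X$, and that $Y'\preceq Y$. Then $X'$ is $Y'$-indecomposable. To see
this, compose a total relation from $X'$ to $Y'$ with witnesses of $X\preceq X'$
and $Y'\preceq Y$, and use their injectivity.

\begin{lemma}\label{lem:select}
Let $a,b$ be $F$-sets with $|a|\in K$, and let $R$ be a total relation from $[a]$
to $[b]$. Then there are an $F$-set $a'\subseteq a$ with $|a'|=|a|$ and an
$F$-function $f:a'\to b$ such that $R(x,f(x))$ for all $x\in[a']$.
\end{lemma}
\begin{proof}
Represent $R$ by $p:a\times b\to\Sigma$ as in \eqref{eq:gen}. In $\Set$, the rows
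$p(x,-)$ have at most $\nu$ different ranges. So there is $a'\subseteq a$ of full
cardinality on which the range is constant. Pick $x_0\in a'$. For every $y_0\in
b$ there is then $f:a'\to b$ with $p(x,f(x))=p(x_0,y_0)$ for all $x\in a'$.
Transfer this, and choose $y_0$ with $R(x_0,y_0)$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $x$ be an $F$-cardinal with $x>\nu$.
\begin{enumerate}
\item For every $F$-set $b$, we have $[x]\preceq[b]$ iff $x\le|b|$.
\item For every $F$-cardinal $y\ge\nu$, $[x]$ is $[y]$-indecomposable iff
$\cf x>y$.
\item $P[x]\approx[2^x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i).} If $x\le|b|$, there is an $F$-injection. Conversely let
$[x]\preceq[b]$, and assume first that $x\in K$. Lemma~\ref{lem:select} gives
$f:a'\to b$ with $|a'|=x$ which is injective on $[a']$. In $\Set$ there are
$u,u'\in a'$ with $f(u)=f(u')$ such that $u=u'$ implies $|a'|\le|b|$. Transfer
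gives $x\le|b|$.

For general $x$, in $\Set$ there is $z\in K$ with $z\le x$ such that $z\le|b|$
implies $x\le|b|$. Namely, take $z=\max(|b|,\nu)^+$ if $|b|<x$, and $z=\nu^+$
otherwise. Transfer this and apply the first case to $[z]\preceq[b]$.

\emph{Ad (ii).} Let $\cf x>y$, and let $R$ be total from $[x]$ to $[y]$. Take
$f:a'\to y$ from Lemma~\ref{lem:select}. By transfer some fibre of $f$ has
cardinality $x$, and its extension lies in a fibre of $R$.

Conversely, in $\Set$ there is $f:x\to y$ such that $\cf x>y$ if some fibre of $f$
has cardinality at least $x$. Indeed, if $\cf x\le y$ we can make all fibres
smaller than $x$. Transfer this, apply indecomposability to $f$, and use (i).

\emph{Ad (iii).} By \eqref{eq:gen}, $P[x]$ is a quotient of $[\Sigma^x]$, and
$|\Sigma^x|\le2^x$. For the converse it suffices that $a\mapsto[a]$ is injective
on nonempty $F$-subsets of $x$. This follows by transfer: for nonempty $a,a'$
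there are $u\in a$ and $u'\in a'$ such that $u\in a'$ and $u'\in a$ together
imply $a=a'$.
\end{proof}

\subsection{The comparison isomorphism}

\begin{theorem}\label{thm:compare}
The relation $[x]\approx[y]$ is the graph of an isomorphism $\alpha:FK_\lambda\to
GK_\lambda$. It fixes the standard points, and it preserves and reflects the
relations $x\le x'$, $\cf x>x'$ and $2^x\le x'$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:points}(iv), $F\mu\approx G\mu$ for $\mu=\nu$ and for all
$\mu\in K_\lambda$. Fix a monomorphism $m:F\lambda\to G\lambda$, and argue
internally.

Let $x\in FK_\lambda$. By \eqref{eq:gen} for $G$, the image of $[x]$ under $m$ is
$\{v\mid T(q(v))\}$ for a $G$-function $q:\lambda\to\Sigma$. By
Lemma~\ref{lem:size}(ii), $[x]$ is $F\nu$-indecomposable, and we have
$G\Sigma\preceq G\nu\preceq F\nu$. So there is $\sigma\in G\Sigma$ with
\[
[x]\preceq\{u\in[x]\mid q(m(u))=\sigma\}.
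\]
The right side is inhabited, so $T(\sigma)$ holds. For the $G$-set
$b=q^{-1}(\sigma)$ we get $[x]\preceq[b]\subseteq m[x]$. Hence the $G$-cardinal
$y=|b|\le\lambda$ satisfies $[y]\approx[x]$.

Now $G\nu^+\preceq F\nu^+\preceq[y]$, so $y>\nu$ by Lemma~\ref{lem:size}(i). Also
$[y]$ is $G\nu$-indecomposable, so $\cf y>\nu$ by Lemma~\ref{lem:size}(ii). Thus
$y\in GK_\lambda$, and $y$ is unique by Lemma~\ref{lem:size}(i). By symmetry we
obtain an isomorphism, which fixes standard points by the first sentence of the
proof.

By Lemma~\ref{lem:size}, the three relations say respectively that
$[x]\preceq[x']$, that $[x]$ is $[x']$-indecomposable, and that
$P[x]\preceq[x']$. All three statements are invariant under $\approx$.
\end{proof}

The definition of $\alpha$ does not depend on $\theta$, and it is compatible with
enlarging $\lambda$. Call a relation $R\subseteq K_\lambda^n$ \emph{shared} if
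$\alpha^n$ maps $FR$ onto $GR$.

\begin{lemma}\label{lem:def}
Every relation that is first-order definable on $K_\lambda$, with parameters,
from shared relations is shared.
\end{lemma}
\begin{proof}
Singletons are shared, and regular functors preserve conjunction, substitution
and existential quantification. So we only have to treat complements.

Write $0$ and $1$ for the least and greatest elements of $K_\lambda$. By
transfer, $\min$ and $\max$ induce the meet and join of $FK_\lambda$ and of
$GK_\lambda$. Since $\alpha$ is an order isomorphism, their graphs are shared.
Hence so is
\[
C=\{(b,c)\mid \min(b,c)=0,\ \max(b,c)=1\}=\{(0,1),(1,0)\}.
\]
Let $R\subseteq K_\lambda^n$ be shared. We may assume that it has an element $r$.
Put $s(b,c,x)=\max(\min(b,x),\min(c,r))$, computed coordinatewise, so that
$s(1,0,x)=x$ and $s(0,1,x)=r$. Then internally
\[
x\in F(K_\lambda^n\setminus R)\iff
\forall (b,c)\in FC.\ \ s(b,c,x)\in FR\Rightarrow b=0 .
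\]
From left to right this is transfer. From right to left, take for $b$ and $c$ the
values at $x$ of the characteristic functions of $R$ and its complement, and use
transfer again. The same equivalence holds for $G$, and its right side mentions
only shared relations.
\end{proof}

Every relation on a finite subset of $K_\lambda$ is definable with parameters.
This gives the following.

\begin{corollary}\label{cor:finite}
$F$ and $G$ are naturally isomorphic on finite sets. In particular the internal
Boolean algebra $F2$ is an invariant of the topos.\qed
\end{corollary}

\begin{theorem}\label{thm:cca}
If CCA holds, then $F\cong G$.
\end{theorem}
\begin{proof}
We show that every nonempty set $R=\{(i_\gamma,j_\gamma)\mid\gamma<\beta\}$ of
pairs of regular cardinals above $\nu$ is shared. Choose an increasing sequence
of limit ordinals $\xi_0<\eta_0<\xi_1<\eta_1<\cdots$ with
$\cf\xi_\gamma=i_\gamma$ and $\cf\eta_\gamma=j_\gamma$. Let $a$ consist of all
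$\xi_\gamma$, $\xi_\gamma+1$ and $\eta_\gamma$. Let $\rho$ be a successor ordinal
with $a\subseteq\rho$, and take $\delta$ from CCA.

Call $x\in K$ \emph{marked} if $\aleph_{\delta+\xi_0}\le x<\aleph_{\delta+\rho}$
and $2^{x^+}\le x^{++}$. The marked cardinals are exactly the
$\aleph_{\delta+\zeta}$ with $\zeta\in a$. Therefore $(i,j)\in R$ iff there is $x$
such that $x$ and $x^+$ are marked, $\cf x=i$, and the first marked cardinal
above $x^+$ has cofinality $j$. Here $x^+$ is the next element of $K$, and
$\cf x$ is the least $y\in K$ for which $\cf x>y$ fails. So for large $\lambda$
the relation $R$ is definable from those of Theorem~\ref{thm:compare}, and it is
shared by Lemma~\ref{lem:def}.

Apply this to graphs of functions, including identities. It follows that $\alpha$
restricts to isomorphisms $FI\to GI$ for all sets $I$ of regular cardinals above
$\nu$, natural in all functions between them. Every set is in bijection with such
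an $I$. Transport along a bijection, which by naturality does not depend on the
bijection, extends $\alpha$ to $\Set$.
\end{proof}

\section{A counterexample}\label{sec:counter}

\begin{theorem}\label{thm:counter}
If GA fails, there are a well-pointed topos $\E$ with choice and constant objects
functors $F_0,F_1:\Set\to\E$ which preserve finite coproducts and whose triposes
are not equivalent.
\end{theorem}
\begin{proof}
Let $V=W[g]\ne W$, with $g$ generic on a complete Boolean algebra $\mathbb B$ of
$W$. Since $g$ contains no atom, we may assume that $\mathbb B$ is atomless.

\emph{The topos.} Work in $W$. Choose pairwise distinct infinite cardinals
$\delta_t\ge|\mathbb B|$ for $t\in\mathbb B$; their successors $\delta_t^+$ are
always computed in $W$. Consider the quadruples
\[
(t,p,q,r)\quad\text{with}\quad t\in\mathbb B,\quad 0<p\le t,\quad 0<q\le\neg t,
\quad r\in\mathrm{Coll}(\omega,\delta_t).
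\]
Order them coordinatewise, with quadruples for different $t$ incompatible. Let
$\mathbb A$ be the Boolean completion of this poset. Forcing with $\mathbb A$
selects an element $\dot t\in\mathbb B$. It adds two $W$-generic filters $\dot
g_0,\dot g_1$ on $\mathbb B$, generated by the $p$'s and the $q$'s. For fixed $t$
the poset has size $\delta_t$ and collapses $\delta_t$. So it is forced that
\begin{equation}\label{eq:t}
\dot t\in\dot g_0,\qquad \dot t\notin\dot g_1,\qquad \omega_1=\delta_{\dot t}^+ .
\end{equation}

For $b\in g$ put $u_b=\bv{b\in\dot g_0\cap\dot g_1}$. Choosing $0<t<b$, the
condition $(t,t,b\wedge\neg t,\emptyset)$ shows that $u_b\neq0$. Also $u_b\wedge
u_{b'}=u_{b\wedge b'}$. So in $V$ there is an ultrafilter $\Psi$ on $\mathbb A$
containing all $u_b$. Let $N=W^{\mathbb A}/\Psi$, and write $\bar\tau$ for the
class of a name $\tau$. By the \L o\'s theorem for Boolean-valued models
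\cite{HS}, $N\models\varphi(\bar\tau)$ iff $\bv{\varphi(\tau)}\in\Psi$. Thus $N$
satisfies ZFC, and its sets and functions form a well-pointed topos $\E$ with
choice and a natural numbers object.

\emph{The functors.} Every set in $V$ is the value $\tau^g$ of a $\mathbb B$-name
$\tau\in W$. Let $F_i(\tau^g)\in N$ be the class of an $\mathbb A$-name for
$\tau^{\dot g_i}$. If a bounded formula holds of $\tau_1^g,\dots,\tau_n^g$, it is
forced by some $b\in g$. It then holds of the $\tau_k^{\dot g_i}$ with Boolean
value at least $u_b\in\Psi$. So $F_i$ is well defined and preserves bounded
formulas. It is therefore a functor $\Set\to\E$ preserving finite limits and
finite coproducts. For $x\in W$, both $F_0x$ and $F_1x$ are the class of
$\check x$.

Every $\mathbb A$-name is forced to inject into some $\check\lambda$, so every
object of $\E$ embeds into some $F_i\lambda$. Put $\Sigma=\mathbb A$, and let
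$T\subseteq F_i\mathbb A$ be the class of the canonical name for the generic
filter. A subset $\bar\tau\subseteq F_i\lambda$ is classified by
$\xi\mapsto\bv{\check\xi\in\tau}$, a function in $W$. Every set in $V$ is in
bijection with an ordinal, so $T$ is generic. Hence $F_0$ and $F_1$ are constant
objects functors.

\emph{Inequivalence.} In $V$, consider the sets
\[
X=\{(t,\xi)\mid t\in g,\ \xi<\delta_t\},\qquad
Y=\{(t,\xi)\mid t\in g,\ \xi<\delta_t^+\},
\]
with their projections to $g$. For a constant objects functor $F$ into $\E$,
consider the following internal sentence:
\begin{quote}
there is $t\in Fg$ over which the fibre of $FX$ is countable and the fibre of
$FY$ is not.
\end{quote}
By \eqref{eq:t}, in $N$ the class of $\dot t$ is the only $t$ such that
$\delta_t$ is countable and $\delta_t^+$ is not. Since $F_ig$ is the class of
$\dot g_i$, the sentence holds for $F_0$ and fails for $F_1$. Equivalences of
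toposes preserve internal truth, so no equivalence $\Phi$ satisfies $\Phi
F_0\cong F_1$.
\end{proof}

\section{Open triposes and the Ground Axiom}\label{sec:open}

\begin{definition}
$F$ and its tripos are \emph{open} if $F(A\Rightarrow B)=(FA\Rightarrow FB)$ for
all sets $I$ and all $A,B\subseteq I$.
\end{definition}

Functors preserving finite coproducts are open. So are all totally connected
triposes, including relative realizability triposes \cite[Section 3.4.3]{Frey}.
The first lemma does not need openness.

\begin{lemma}\label{lem:wf}
For every ordinal $\lambda$, the relation $<$ on $F\lambda$ is internally well
founded.
\end{lemma}
\begin{proof}
Let $U\subseteq F\lambda$ be the internal intersection of all subsets $U'$ that
contain $x$ whenever they contain all $y<x$. Then $U$ has this property too, and
we must show that $U=F\lambda$. Let $u:\lambda\to\Sigma$ classify $U$. Let
$c:P(\Sigma\times\Sigma)\to\Sigma$ classify the predicate $\forall(s,t)\in z.\
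T(s)\Rightarrow T(t)$ on $FP(\Sigma\times\Sigma)$. By recursion in $\Set$, define
\[
\tau(x)=c\bigl(\{(\tau(y),u(y))\mid y<x\}\bigr),
\]
and let $Y\subseteq F\lambda$ be classified by $\tau$. By transfer,
\[
Y(x)\iff\forall y<x.\ Y(y)\Rightarrow U(y).
\]
Now argue as in Yablo's paradox. Assume $Y(x)$. For $y<x$ we get $Y(y)$ by
transitivity, and hence $U(y)$. So $U(x)$ holds. We have shown $Y\subseteq U$. By
the displayed equivalence $Y$ is then all of $F\lambda$, and so is $U$.
\end{proof}

\subsection{Reduction to Boolean toposes}\label{sec:bool}

Let $F$ be open. Then $F$ preserves negation, so $FA$ is $\neg\neg$-closed in $FI$
for all $A\subseteq I$. Applied to diagonals, this shows that all $FI$ are
$\neg\neg$-separated. Moreover $FA\vee F(I\setminus A)$ is dense in $FI$. By
Lemma~\ref{lem:sub}, in proving $F\cong G$ we may pass to $\neg\neg$-sheaves.

So we assume until Section~\ref{sec:main} that $\E$ is Boolean and $F2=1+1$. By
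Corollary~\ref{cor:finite}, also $G2=1+1$. Both functors then preserve
complements, and transfer holds for all first-order formulas.

Identify each ordinal $\lambda$ with the set of the first $\lambda$ elements of
$K$. By Lemma~\ref{lem:def}, $\alpha$ restricts to compatible order isomorphisms
$F\lambda\to G\lambda$ fixing the standard points. So we can speak of shared
relations on ordinals. By a relation we always mean a set.

\begin{lemma}\label{lem:L}
If $A$ is a shared relation on ordinals, then so is every relation on ordinals in
$L[A]$.
\end{lemma}
\begin{proof}
We use Jensen's $S$-hierarchy for $L[A]$; see \cite{Jensen} and \cite[Chapter
11]{Schindler}. It starts with $S_0=\emptyset$, takes unions at limits, and has
$S_{\xi+1}=s(S_\xi,A)$ for a fixed rudimentary function $s$. Every element of
$L[A]$ is the value of a rudimentary function at $A$ and finitely many $S_\xi$.

Let $\theta$ be a sufficiently large $\beth$-fixed point, and argue internally.
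The structures $FV_\theta$ and $GV_\theta$ are extensional by transfer. They are
well founded by Lemma~\ref{lem:wf}, using the rank function. Define a relation
$\sim$ between them by recursion: $a\sim b$ iff every element of $a$ is related
to an element of $b$, and conversely. By induction, $\sim$ is a partial bijection
and $x\sim\alpha(x)$ for all $x\in F\theta$.

Rudimentary functions are generated from projections, differences and unordered
pairs by composition and unions $\bigcup_{y\in x}f(y,\dots)$. By induction on
this generation, each of them takes $\sim$-related arguments to $\sim$-related
values. This applies in particular to the formation of tuples. So a relation $R$
on ordinals is shared iff the standard points $R$ of $FV_\theta$ and $GV_\theta$
satisfy $R\sim R$.

Thus $A\sim A$. Internal induction on $x\in F\theta$ now gives $S_x\sim
S_{\alpha(x)}$. At successors this holds because $s$ respects $\sim$, and at zero
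and at limits it follows from the definition of $\sim$. In particular $S_\xi\sim
S_\xi$ for standard $\xi$. Hence $R\sim R$ for every value $R$ of a rudimentary
function at $A$ and standard $S_\xi$.
\end{proof}

\begin{lemma}\label{lem:fine}
There is an infinite cardinal $\mu$ with the following property. Every
$X\subseteq\lambda^n$, for any ordinal $\lambda$, is a union of classes of a
shared equivalence relation on $\lambda^n$ that has fewer than $\mu$ classes.
\end{lemma}
\begin{proof}
Put $I=\lambda^n$, and identify $FI$ with $GI$ along $\alpha$. Let $d$ be an
equivalence relation on $I$ with at most $\rho\ge\kappa$ classes. Then $Gd$ is
the kernel of a map $GI\to G\rho^+$. By Lemma~\ref{lem:points}(iv), it is also
the kernel of a map $h:FI\to F\rho^+$. Let $p:I\times\rho^+\to\Sigma$ classify
the graph of $h$, and let $d'$ be the kernel of $i\mapsto p(i,-)$. Then
$Fd'\subseteq Gd$. Do the same with $F$ and $G$ interchanged, and intersect the
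two results with $d$. We obtain an equivalence relation $d^*\subseteq d$ with at
most $2^{\rho^+}$ classes such that
\[
Fd^*\subseteq Gd\qquad\text{and}\qquad Gd^*\subseteq Fd .
\]
Start with the partition $d_0$ of $I$ into $X$ and its complement. Put
$d_{\xi+1}=d_\xi^*$, take intersections at limits, and let
$e=\bigcap_{\xi<\kappa^+}d_\xi$. The number of classes of $e$ has a bound that
depends only on $\kappa$.

It remains to show that $Ge\subseteq Fe$; the converse is symmetric. Let
$p:I^2\to\Sigma$ classify the complement $U$ of $Ge$ in $F(I^2)$. Since
$Ge\subseteq Gd_{\xi+1}\subseteq Fd_\xi$, we have $F(I^2\setminus d_\xi)\subseteq
U$ for all $\xi$. The sets $p[I^2\setminus d_\xi]$ form an increasing
$\kappa^+$-chain in $\Sigma$. So one of them equals their union
$C=p[I^2\setminus e]$. As $F$ preserves surjections, $FC\subseteq T$. Therefore
$F(I^2\setminus e)\subseteq U$, that is, $Ge\subseteq Fe$.
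\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The Ground Axiom holds.
\item An open constant objects functor is, up to isomorphism, the only constant
objects functor into its topos.
\item Open triposes with equivalent toposes are equivalent.
\end{enumerate}
If ZFC is consistent, then each of \textup{(Q1)} and \textup{(Q2)}, for arbitrary
triposes, is independent of it.
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:counter}.

Assume (i) and let $F$ be open. Make the reduction of Section~\ref{sec:bool}, and
take $\mu$ from Lemma~\ref{lem:fine}. Given an infinite cardinal $\lambda$,
enumerate the subsets of $\lambda\times\lambda$ as $(X_i)_{i<\lambda'}$. Apply
Lemma~\ref{lem:fine} to $\{(i,x,y)\mid(x,y)\in X_i\}\subseteq(\lambda')^3$, and
let $e$ be the resulting shared relation. In $L[e]$ the classes of $e$ can be
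numbered by ordinals below $\mu$. So each $X_i$ is a union of fibres of a
function $\lambda\times\lambda\to\mu$ in $L[e]$, namely the one that sends
$(x,y)$ to the number of the class of $(i,x,y)$.

Lemma~\ref{lem:ground} below now yields a ground $W$, each of whose elements lies
in $L[e]$ for some shared $e$. By GA we have $W=V$. So by Lemma~\ref{lem:L}, all
relations on ordinals are shared. Thus $\alpha$ is natural in all functions
between ordinals, and it extends to an isomorphism $F\cong G$. This proves (ii).

Finally, both questions have a positive answer under CCA by
Theorem~\ref{thm:cca}, and a negative answer under $\neg$GA by
Theorem~\ref{thm:counter}. Each of these hypotheses is consistent relative to
ZFC.
\end{proof}

\appendix
\section{Appendix}

\subsection{Recognizing grounds}

We use Bukovsk\'y's theorem \cite{Buk} in the following form (see also
\cite{Usuba}). Let $W$ be an inner model of ZFC and $\mu$ an infinite cardinal.
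Suppose that for every function $f$ from an ordinal to the ordinals there is a
function $H\in W$ with $f(x)\in H(x)$ and $|H(x)|\le\mu$ for all $x$. Then $W$ is
a ground.

Fix $\mu$. Say that an inner model $M$ \emph{resolves} a cardinal $\lambda\ge\mu$
if every subset of $\lambda\times\lambda$ is a union of fibres of some function
$\lambda\times\lambda\to\mu$ in $M$.

\begin{lemma}\label{lem:ground}
Let $\mathcal A$ be a class of relations on ordinals such that every
$\lambda\ge\mu$ is resolved by $L[A]$ for some $A\in\mathcal A$. Then there is a
ground contained in $\bigcup_{A\in\mathcal A}L[A]$.
\end{lemma}
\begin{proof}
A model $M$ that resolves $\lambda$ has the following two properties.

(a) Every partial function $f$ from $\lambda$ to $\lambda$ is contained in a
relation in $M$ whose rows have size at most $\mu$. To see this, write $f$ as a
union of fibres of $p\in M$, and take the union of all fibres of $p$ that are
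partial functions. In particular, every subset of $\lambda$ of size at most $\mu$
is contained in such a subset belonging to $M$.

(b) A set $X\subseteq\lambda$ lies in $M$ if $X\cap Z\in M$ for all $Z\in M$ with
$Z\subseteq\lambda$ and $|Z|\le\mu$. To see this, write $X$ as a union of fibres
of a function $p:\lambda\to\mu$ in $M$, and let $Z$ consist of the least elements
of the fibres. Then $X=p^{-1}[p[X\cap Z]]$.

A model that resolves $\lambda$ resolves all smaller cardinals $\ge\mu$, and there
are only set many possibilities for $L[A]\cap P(\mu^{++})$. By Replacement there
is therefore $r$ such that every $\lambda$ is resolved by some $L[A]$ with
$A\in\mathcal A$ and $L[A]\cap P(\mu^{++})=r$. Call such a model
\emph{$\lambda$-good}.

We claim that $\lambda$-good models $M_1,M_2$ have the same subsets of $\lambda$.
Let $X\in M_1$ and $Z\in M_2$ be subsets of $\lambda$, with $|Z|\le\mu$. By (a)
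there is an increasing chain $(Z_\xi)_{\xi<\mu^+}$ of subsets of $\lambda$ of size
at most $\mu$, starting with $Z$, which is cofinally often in $M_1$ and cofinally
often in $M_2$. Let $Z^*$ be its union. If $|Y|\le\mu$, then $Z^*\cap Y=Z_\xi\cap
Y$ for all large $\xi$. So $Z^*\in M_1\cap M_2$ by (b).

The order type of $Z^*$ is below $\mu^{++}$, and its transitive collapse is in
both models. The collapse takes $X\cap Z^*$ to an element of $r$. Hence $X\cap
Z^*\in M_2$, and so $X\cap Z\in M_2$. By (b), $X\in M_2$. The claim follows by
symmetry.

Coding sets by subsets of $\lambda$, we see that for $\lambda>|V_\gamma|+\mu$ all
$\lambda$-good models $M$ have the same $M\cap V_\gamma$. Let $W$ be the union of
these sets over all $\gamma$. Each $W\cap V_\gamma$ is a rank initial segment of
an inner model that agrees with $W$ up to any prescribed rank. So $W$ is
transitive, contains the ordinals, is closed under the G\"odel operations, is
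almost universal, and contains a well-ordering of each of its elements. It is
therefore an inner model of ZFC \cite[Theorem 13.9]{Jech}. By (a) it satisfies the
hypothesis of Bukovsk\'y's theorem.
\end{proof}

\subsection{An open end}

For arbitrary triposes we have shown that CCA implies uniqueness and that
uniqueness implies GA. We do not know whether GA, or even $V=L$, implies
uniqueness without openness. The proof of Lemma~\ref{lem:L} needs $F2=1+1$. In
classical realizability $F2$ is Krivine's characteristic Boolean algebra, which
can be nontrivial. Lemma~\ref{lem:wf} then no longer justifies the induction,
since the associated Boolean-valued model has a well-founded quotient at only one
ultrafilter \cite{Kr3}.

\begin{thebibliography}{99}
\bibitem{Buk} L. Bukovsk\'y. Characterization of generic extensions of models of
set theory. \emph{Fund. Math.} 83 (1973).
\bibitem{Frey} J. Frey. \emph{A fibrational study of realizability toposes.} PhD
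thesis, Universit\'e Paris 7, 2013; revised March 2014.
\bibitem{Frey19} J. Frey. Characterizing partitioned assemblies and realizability
toposes. \emph{J. Pure Appl. Algebra} 223 (2019). arXiv:1404.6997.
\bibitem{Frey24} J. Frey. Uniform preorders and partial combinatory algebras.
arXiv:2403.17340.
\bibitem{FS} J. Frey and T. Streicher. Triposes as a generalization of localic
geometric morphisms. arXiv:2005.06019.
\bibitem{Goldberg} G. Goldberg. The uniqueness of elementary embeddings.
arXiv:2103.13961.
\bibitem{HS} J. D. Hamkins and D. E. Seabold. Well-founded Boolean ultrapowers as
large cardinal embeddings. arXiv:1206.6075.
\bibitem{HJP} J. M. E. Hyland, P. T. Johnstone and A. M. Pitts. Tripos theory.
\emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980).
\bibitem{Jech} T. Jech. \emph{Set Theory.} Third edition, Springer, 2003.
\bibitem{Jensen} R. B. Jensen. The fine structure of the constructible hierarchy.
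\emph{Ann. Math. Logic} 4 (1972).
\bibitem{Kr2} J.-L. Krivine. Realizability algebras II: new models of ZF + DC.
arXiv:1007.0825.
\bibitem{Kr3} J.-L. Krivine. On the structure of classical realizability models
of ZF. arXiv:1408.1868.
\bibitem{Pitts} A. M. Pitts. \emph{The theory of triposes.} PhD thesis,
University of Cambridge, 1981.
\bibitem{Reitz} J. Reitz. \emph{The Ground Axiom.} PhD thesis, CUNY, 2006.
arXiv:math/0609064.
\bibitem{Schindler} R. Schindler. \emph{Set Theory: Exploring Independence and
Truth.} Springer, 2014.
\bibitem{Usuba} T. Usuba. The downward directed grounds hypothesis and very large
cardinals. arXiv:1707.05132.
\end{thebibliography}
\end{document}
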